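\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
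\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Measure attractors, periodic measures and invariant measures of
McKean-Vlasov stochastic reaction-diffusion equations on $\R^n$
without large damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
We study the evolution of laws for non-autonomous McKean-Vlasov stochastic
reaction-diffusion equations on $\R^n$ with nonlinear, law dependent noise.
We first prove that, in the Wasserstein space of any order $q\ge2$, a pullback
measure attractor exists if and only if there is a tempered absorbing set.
For a superlinear reaction term and bounded forcing, this happens if and only
if the damping constant is positive, however strong the noise and the
interaction are. We then show that dissipativity alone yields a periodic
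measure for periodic equations and an invariant measure for autonomous ones.
No contraction is assumed, and there can be uncountably many invariant
measures. Finally, we prove that the attractors are upper semicontinuous in
the Wasserstein metric.

\section{Introduction}

Our subject is the long time behavior of the laws of solutions to the following
McKean-Vlasov equation on $\R^n$: for $t>\tau$,
\be\label{eq}
\begin{split}
&du-\Delta u\,dt+\lambda u\,dt+f(t,x,u,\cL_{u(t)})\,dt\\
&\qquad=g(t,x,u,\cL_{u(t)})\,dt
+\sum_{k=1}^\infty\big(\theta_k(t,x)+\kappa(x)\sigma_k(t,u,\cL_{u(t)})\big)dW_k(t),
\end{split}
\ee
with $u(\tau)=u_\tau$. Here $\lambda\in\R$ is the damping constant,
$\cL_{u(t)}$ is the law of $u(t)$ in $L^2(\R^n)$, the reaction term $f$ grows
like $|u|^{p-2}u$ with $p\ge2$, the terms $g$ and $\sigma_k$ are Lipschitz,
and the $W_k$ are independent real Wiener processes.

Equations whose coefficients depend on the law of the solution describe mean
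field limits of particle systems \cite{McKean,Sznitman}. The evolution of
their laws is nonlinear, so the Krylov-Bogolyubov method is not available, and
several invariant measures may coexist \cite{Dawson,Zhang}. Fixed point
theorems have been used to construct invariant measures in
\cite{AD,BSY,HWX,Zhang}. Periodic measures of finite-dimensional
equations are studied in \cite{FQZ,SW}.

Measure attractors go back to Schmalfu\ss\ \cite{Schmalfuss}; see \cite{LW}
for the non-autonomous theory. The closest work to ours is that of Shi, Shen,
Lu and Wang \cite{SSLW}, who introduced them for \eqref{eq}. They assume that
$\lambda$ exceeds a sum of norms of the coefficients (see \eqref{old} below)
and that the forcing satisfies integrability conditions of second and fourth
order. They then obtain a pullback attractor for the \emph{weak} topology on
the set of laws with finite \emph{fourth} moment \cite[Theorem 5.4]{SSLW}.
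Under a second largeness condition on $\lambda$, which makes the dynamics
contractive, the attractor is a singleton, and this gives their periodic and
invariant measures \cite[Theorem 6.2]{SSLW}. Measure attractors of other
McKean-Vlasov systems are treated in \cite{CCL,CSW,HLZ,SSL,ZLL}, and random
attractors in \cite{ChCL,LL}. In particular, Liu and Li \cite{LL} construct a
law attractor on $\R^n$ in the quadratic Wasserstein metric. Their equation is
autonomous with finite-dimensional additive noise, compactness is derived from
a moment bound of order greater than two, and an invariant law is obtained
under strict contraction.

We keep the structural hypotheses of \cite{SSLW}, drop both largeness
conditions, and determine when the attractor exists. Let $\cP_q$ be the space of
laws on $L^2(\R^n)$ with finite $q$-th moment, with the Wasserstein metric
$\W_q$, and let $\Phi$ be the non-autonomous dynamical system that \eqref{eq}
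generates on it. For $\eta>0$, let $\cD_{q,\eta}$ consist of the families of
bounded subsets of $\cP_q$ whose radii are $o(e^{\eta|\tau|/2})$ as
$\tau\to-\infty$. Our first result holds for all $\lambda\in\R$, $p\ge2$,
$q\ge2$ and $\eta>0$ (see Theorem \ref{criterion}):
\begin{quote}
\emph{$\Phi$ has a $\cD_{q,\eta}$-pullback attractor in $(\cP_q,\W_q)$ if and
only if it has a $\cD_{q,\eta}$-pullback absorbing set in $\cD_{q,\eta}$.}
\end{quote}
Thus neither higher moment bounds nor uniform tail-ends estimates in the sense
of \cite{Wang99} have to be verified separately.

Compactness in $\W_q$ can fail in two ways. Part of the $q$-th moment can sit
on events of vanishing probability, and part of the $L^2$-norm can move to
spatial infinity. We show that either defect can be amplified. In the first
case we raise the probability of the rare event, and in the second we add up
many widely separated pieces of initial data. Hence both defects are multiplied
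by at most the factor by which $\Phi$ shrinks a large ball (see Lemma
\ref{defect}). Proving compactness by contracting a measure of non-compactness
is a classical strategy \cite{Hale}, and the separation of distant pieces is
familiar from concentration-compactness \cite{Lions}.

It remains to find an absorbing set. The obstacle is the noise, which supplies
energy at a rate proportional to $\E\|u\|_{L^2}^2$. On $\R^n$ this quantity is
not controlled by the dissipation $\E\|u\|_{L^p}^p$. However, most of this
energy is supplied in a bounded region, where the superlinear term can remove
it. We exploit this with a weight that is small in that region and equal to one
near infinity (see Lemma \ref{second}; weighted energies on unbounded domains
go back at least to \cite{BV}). For $p>2$ and bounded forcing we conclude:
\begin{quote}
\emph{the attractor exists if and only if $\lambda>0$. In that case it does not
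depend on $q$, and it attracts bounded subsets of $\cP_q$ in $\W_q$ for every
$q\ge2$.}
\end{quote}
More precisely, every $\eta\in(0,2\lambda)$ is admissible, no $\eta>2\lambda$
is, and $\eta=2\lambda$ fails for some equations (see Theorems \ref{exist} and
\ref{sharp}). For $p=2$, positivity of $\lambda$ is not enough (see Proposition
\ref{linear}). The criterion above still applies in this case, and we give an
explicit condition that is weaker than \eqref{old}. That condition is
sufficient but not necessary.

We next prove that every dissipative $T$-periodic equation \eqref{eq} has a
$T$-periodic measure, and that every dissipative autonomous one has an
invariant measure (see Theorem \ref{periodic}). For $p>2$ this covers all
$\lambda>0$. The tool is Horn's fixed point theorem \cite{Horn}, which was
applied to stochastic Newtonian systems in \cite{JLY}. The main step is the
construction of a suitable compact convex set of laws. A contraction argument
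cannot reach this range, because for each $\lambda>0$ there are equations with
uncountably many invariant measures (see Proposition \ref{many}). Finally, we
extend the upper semicontinuity theorem of \cite{SSLW} to the new range of
$\lambda$ and to the metrics $\W_q$ (see Theorem \ref{usc}).

Section 2 collects the abstract tools, and Section 3 contains the hypotheses.
The estimates of solutions are derived in Section 4. Attractors are treated in
Section 5, periodic and invariant measures in Section 6, and upper
semicontinuity in Section 7.

We write $H=L^2(\R^n)$, with inner product $(\cdot,\cdot)$ and norm
$\|\cdot\|$. The symbol $\|\cdot\|$ is also used for the norm of
$L^2(\R^n,l^2)$. The constant $C$ may change from line to line.

\section{Preliminaries}

Let $\cP$ be the set of Borel probability measures on $H$, and let $L_b$ be the
space of bounded Lipschitz functions on $H$, normed by the sum of the supremum
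and the Lipschitz constant. We view $\cP$ as a convex subset of the Banach space
$L_b^*$. The induced metric $d$ is complete and generates the weak topology. By
Prokhorov's theorem, a subset of $\cP$ is tight if and only if it is totally
bounded for $d$.

Let $q\ge2$. For $\mu\in\cP$, a set $S\subseteq\cP$ and an $H$-valued random
variable $\xi$, put
$$
|\mu|_q=\Big(\int_H\|z\|^q\mu(dz)\Big)^{1/q},\qquad
|S|_q=\sup_{\mu\in S}|\mu|_q,\qquad |\xi|_q=(\E\|\xi\|^q)^{1/q}.
$$
Let $\cP_q=\{\mu:|\mu|_q<\infty\}$ and $B_q(\rho)=\{\mu:|\mu|_q\le\rho\}$. The
Wasserstein distance $\W_q(\mu_1,\mu_2)$ is the infimum of $|\xi_1-\xi_2|_q$
over all couplings, and $d\le\W_2\le\W_q$. The space $(\cP_q,\W_q)$ is complete.
A subset $S$ of it is relatively compact if and only if $S$ is tight and
$\|z\|^q$ is uniformly integrable over $S$ \cite[Proposition 7.1.5]{AGS}. We
write $\dist_q$ for the Hausdorff semi-distance associated with $\W_q$.

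A continuous non-autonomous dynamical system on $\cP_q$ is a family of
$\W_q$-continuous maps $\Phi(t,\tau)$, $t\ge0$, $\tau\in\R$, with
$\Phi(0,\tau)=I$ and $\Phi(t+s,\tau)=\Phi(t,s+\tau)\Phi(s,\tau)$. For $\eta>0$,
let $\cD_{q,\eta}$ be the collection of all families $D=\{D(\tau)\}_{\tau\in\R}$
of nonempty bounded subsets of $\cP_q$ such that
$$
\lim_{\tau\to-\infty}e^{\eta\tau}|D(\tau)|_q^2=0 .
$$

\begin{defn}
Let $\cD=\cD_{q,\eta}$.

(i) A family $K$ is a $\cD$-pullback absorbing set if, for all $D\in\cD$ and
$\tau\in\R$, we have $\Phi(t,\tau-t)D(\tau-t)\subseteq K(\tau)$ for large $t$.

(ii) $\Phi$ is $\cD$-pullback asymptotically compact if
$\{\Phi(t_j,\tau-t_j)\mu_j\}$ has a $\W_q$-convergent subsequence whenever
$\tau\in\R$, $D\in\cD$, $t_j\to\infty$ and $\mu_j\in D(\tau-t_j)$.

(iii) $\cA\in\cD$ is a $\cD$-pullback measure attractor if each $\cA(\tau)$ is
$\W_q$-compact, $\Phi(t,\tau)\cA(\tau)=\cA(\tau+t)$, and
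$\dist_q(\Phi(t,\tau-t)D(\tau-t),\cA(\tau))\to0$ as $t\to\infty$ for all
$D\in\cD$ and $\tau\in\R$.
\end{defn}

An attractor contains every invariant family in $\cD$, so it is unique. Since
$\cD$ is invariant under time shifts, the attractor of a $T$-periodic system is
$T$-periodic. We use the following two known results.

\begin{prop}[{\cite{CLR}, \cite[Theorem 2.23]{Wang12}}]\label{abstract}
If a continuous system $\Phi$ has a closed $\cD_{q,\eta}$-pullback absorbing set
in $\cD_{q,\eta}$ and is $\cD_{q,\eta}$-pullback asymptotically compact, then it
has a $\cD_{q,\eta}$-pullback measure attractor.
\end{prop}

\begin{prop}[{\cite[Theorem 6]{Horn}}]\label{horn}
Let $S_0\subseteq S_1\subseteq S_2$ be nonempty convex subsets of a Banach space
$X$, with $S_0$ and $S_2$ compact and $S_1$ open relative to $S_2$. Let
$P:S_2\to X$ be continuous. Suppose that for some $l\in\N$ we have
$P^jS_1\subseteq S_2$ for $1\le j\le l-1$ and $P^jS_1\subseteq S_0$ for
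$l\le j\le2l-1$. Then $P$ has a fixed point in $S_0$.
\end{prop}

\section{Assumptions and well-posedness}

We work on a filtered probability space
$(\Omega,\cF,\{\cF_t\}_{t\in\R},\mathbb P)$ satisfying the usual conditions,
and assume that each $\cF_t$ carries $H$-valued random variables with any
prescribed law. The functions $f$, $g$ and $\sigma_k$ are continuous, and they
are differentiable in $x$ and $u$. The following hypotheses, taken from
\cite{SSLW}, are in force throughout. They are required for all
$t,u,u_i\in\R$, $x\in\R^n$ and $\mu,\mu_i\in\cP_2$.

\medskip\noindent
{\bf (H1)} $f(t,x,0,\delta_0)=0$, and for some $p\ge2$ and
$\alpha_1,\alpha_2>0$,
\begin{gather*}
f(t,x,u,\mu)u\ge\alpha_1|u|^p-\phi_1(1+u^2)-\psi_1|\mu|_2^2,\\
|f(t,x,u_1,\mu_1)-f(t,x,u_2,\mu_2)|
\le\alpha_2(\phi_2+|u_1|^{p-2}+|u_2|^{p-2})|u_1-u_2|+\phi_3\W_2(\mu_1,\mu_2),\\
\partial_uf\ge-\phi_4,\qquad|\partial_xf|\le\phi_5(1+|u|+|\mu|_2).
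\end{gather*}
{\bf (H2)} $|g(t,x,u,\mu)|\le\phi_g+\phi_7|u|+\psi_g|\mu|_2$, and
\begin{gather*}
|g(t,x,u_1,\mu_1)-g(t,x,u_2,\mu_2)|\le\phi_7\big(|u_1-u_2|+\W_2(\mu_1,\mu_2)\big),\\
|\partial_xg|\le\phi_8+\phi_7(|u|+|\mu|_2).
\end{gather*}
{\bf (H3)} $\theta=(\theta_k)_k:\R\to L^2(\R^n,l^2)$ is continuous,
$\|\nabla\theta\|\in L^2_{loc}(\R)$, and
$\kappa\in H^1(\R^n)\cap W^{1,\infty}(\R^n)$.

\medskip\noindent
{\bf (H4)} For some nonnegative sequences $\beta,\gamma,L_\sigma\in l^2$,
\begin{gather*}
|\sigma_k(t,u,\mu)|\le\beta_k(1+|\mu|_2)+\gamma_k|u|,\\
|\sigma_k(t,u_1,\mu_1)-\sigma_k(t,u_2,\mu_2)|
\le L_{\sigma,k}\big(|u_1-u_2|+\W_2(\mu_1,\mu_2)\big).
\end{gather*}

Here $\phi_1,\dots,\phi_5,\phi_7\in L^\infty(\R,L^1(\R^n)\cap L^\infty(\R^n))$,
$\psi_1,\psi_g\in L^1(\R^n)\cap L^\infty(\R^n)$ and
$\phi_g,\phi_8\in L^2_{loc}(\R,H)$, and all these functions are nonnegative.
The conditions on $x$-derivatives are listed so that the setting agrees with
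\cite{SSLW}; none of our estimates uses them. Set
$$
b=g-f,\qquad G=(\theta_k+\kappa\sigma_k)_{k\in\N},\qquad
h(t)=1+\|\phi_g(t)\|^2+\|\theta(t)\|^2 .
$$

Two pointwise inequalities will be used repeatedly. By Young's inequality, for
$q\ge2$ and $\eps>0$,
\be\label{growth}
2b(t,x,u,\mu)u+(q-1)|G(t,x,u,\mu)|_{l^2}^2
\le-2\alpha_1|u|^p+(\eps+\chi_1)u^2+\chi_2|\mu|_2^2+\chi_3,
\ee
where
\begin{align*}
\chi_1&=2\phi_1+2\phi_7+4(q-1)\|\gamma\|_{l^2}^2\kappa^2,\\
\chi_2&=2\psi_1+2\eps^{-1}\psi_g^2+8(q-1)\|\beta\|_{l^2}^2\kappa^2,\\
\chi_3&=2\phi_1+2\eps^{-1}\phi_g^2+2(q-1)|\theta|_{l^2}^2
+8(q-1)\|\beta\|_{l^2}^2\kappa^2 .
\end{align*}
Thus $\chi_1\in L^\infty(\R,L^1\cap L^\infty)$, $\chi_2\in L^1(\R^n)$ and
$\|\chi_3(t)\|_{L^1}\le Ch(t)$. Next, let $b_i$ and $G_i$ be the values of $b$
and $G$ at $(t,x,u_i,\mu_i)$, and let $\chi_0=\phi_3+\phi_7+\kappa^2$, which
lies in $L^\infty(\R,L^1)$. Then
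\be\label{mono}
2(b_1-b_2)(u_1-u_2)+(q-1)|G_1-G_2|_{l^2}^2
\le C|u_1-u_2|^2+C\chi_0\W_2^2(\mu_1,\mu_2).
\ee

Along with \eqref{eq} we consider the decoupled equation
\be\label{frozen}
dv=\big(\Delta v-\lambda v+b(r,\cdot,v,\nu(r))\big)dr+G(r,\cdot,v,\nu(r))\,dW,
\qquad v(s)=\xi,
\ee
where $\nu:[s,t]\to\cP_2$ is a given continuous curve. For every
$\xi\in L^2(\Omega,\cF_s;H)$, each of \eqref{eq} and \eqref{frozen} has a unique
adapted solution in
$$
L^2(\Omega,C([s,t],H))\cap L^2(\Omega\times(s,t),H^1(\R^n))
\cap L^p(\Omega\times(s,t),L^p(\R^n)),
$$
and It\^o's formula for the squared $H$-norm holds. See \cite[Section 3]{SSLW},
and \cite[Theorem 2.1]{CW} for the proof, whose first step solves the decoupled
equation. The sign of $\lambda$ plays no role here: the substitution
$u\mapsto e^{-ct}u$ replaces $\lambda$ by $\lambda+c$ and preserves the
hypotheses on bounded time intervals. By concatenation we also allow $\nu$ to
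consist of finitely many continuous pieces.

Denote the solution of \eqref{frozen} by $v^\nu(t,s,\xi)$, and its law by
$Q^\nu_{s,t}\mu$, where $\mu=\cL_\xi$. The superscript $0$ stands for the curve
$\nu\equiv\delta_0$. Equation \eqref{frozen} is Markovian, so
\be\label{kernel}
Q^\nu_{s,t}\mu=\int_HQ^\nu_{s,t}\delta_z\,\mu(dz),\qquad
Q^\nu_{s,t}=Q^\nu_{r,t}Q^\nu_{s,r}\quad(s\le r\le t).
\ee
Let $\Phi(t-s,s)\mu$ be the law at time $t$ of the solution of \eqref{eq} with
law $\mu$ at time $s$. The \emph{law curve} $\nu(r)=\Phi(r-s,s)\mu$ is
$\W_2$-continuous, and $\Phi(t-s,s)\mu=Q^\nu_{s,t}\mu$ for this $\nu$. We call
any curve $\nu$ as above \emph{$N$-bounded} if $|\nu(r)|_2\le N$ for all $r$,
and we set
$$
\cQ^N_{s,t}S=\{Q^\nu_{s,t}\mu:\ \mu\in S,\ \nu\text{ is $N$-bounded}\}.
$$

\section{Uniform estimates of solutions}

We begin with a scalar inequality. It gives moments of every order while using
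only second order integrability of the forcing.

\begin{lem}\label{scalar}
Let $q\ge2$ and $k=q/2$. Let $Y\ge0$ be a continuous semimartingale on $[s,t]$
with $dY=A\,dr+dM$, where $M$ is a local martingale and
$d\langle M\rangle\le4Y\Sigma\,dr$ with $\Sigma\ge0$. Suppose that
$A+(q-2)\Sigma\le-aY+c(r)$, where $a\in\R$ and $c\ge0$ is deterministic and
integrable. Then
$$
\|Y(t)\|_{L^k(\Omega)}\le e^{-a(t-s)}\|Y(s)\|_{L^k(\Omega)}
+\int_s^te^{-a(t-r)}c(r)\,dr .
$$
\end{lem}

\begin{proof}
Replacing $Y$ by $e^{a(r-s)}Y$, we may assume $a=0$. For $\eps>0$ put
$$
I(r)=\eps+\|Y(s)\|_{L^k}+\int_s^rc,\qquad y=\frac{Y+\eps}{I},\qquad
Z=\frac{(Y+\eps)^k}{I^{k-1}} .
$$
By It\^o's formula, the drift of $Z$ is at most
$c\,(ky^{k-1}-(k-1)y^k)\le c$. Localization and Fatou's lemma give
$\E Z(t)\le\E Z(s)+\int_s^tc\le I(t)$, that is, $\E(Y(t)+\eps)^k\le I(t)^k$.
Let $\eps\to0$.
\end{proof}

If $z$ is a solution or a difference of two solutions, we apply the lemma to
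$Y=\|z\|^2$, with $\Sigma$ the squared norm of the diffusion coefficient of $z$.
Then $A+(q-2)\Sigma$ equals $-2\|\nabla z\|^2-2\lambda\|z\|^2$ plus the spatial
integral of the left-hand side of \eqref{growth} or \eqref{mono}.

\begin{lem}\label{finite}
Let $q\ge2$, and let $s\le t$ belong to a fixed bounded interval. Then
$v=v^\nu(\cdot,s,\xi)$ and $v_i=v^{\nu^i}(\cdot,s,\xi_i)$ satisfy
\begin{align}
|v(t)|_q^2&\le C|\xi|_q^2+C\int_s^t(h+|\nu|_2^2)\,dr,\label{fin1}\\
\E\int_s^t\big(\|v\|_{H^1}^2+\|v\|_{L^p}^p\big)dr
&\le C|\xi|_2^2+C\int_s^t(h+|\nu|_2^2)\,dr,\label{fin2}\\
|v_1(t)-v_2(t)|_q^2&\le C|\xi_1-\xi_2|_q^2+C\int_s^t\W_2^2(\nu^1,\nu^2)\,dr.
\label{fin3}
\end{align}
Consequently, $\Phi(t-s,s)$ is a Lipschitz map of $(\cP_q,\W_q)$ into itself.
For each bounded $S\subseteq\cP_q$ there is $N$ such that the law curves
starting in $S$ are $N$-bounded on $[s,t]$. In particular,
$\Phi(t-s,s)S\subseteq\cQ^N_{s,t}S$.
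\end{lem}

\begin{proof}
Lemma \ref{scalar} gives \eqref{fin1} from \eqref{growth}, and \eqref{fin3} from
\eqref{mono}. For \eqref{fin2}, take expectations in It\^o's formula for
$\|v\|^2$, keep the terms $\|\nabla v\|^2$ and $\|v\|_{L^p}^p$, and use
\eqref{fin1}. The remaining assertions follow by taking law curves for
$\nu,\nu^1,\nu^2$ and applying Gronwall's lemma, since $\W_2\le\W_q$.
\end{proof}

Thus $\Phi$ is a continuous non-autonomous dynamical system on every
$(\cP_q,\W_q)$. If $\zeta$ is bounded and Lipschitz on $\R^n$, multiplication by
$\zeta$ is continuous on $H^1\cap L^p$. Hence It\^o's formula also applies to
$\|\zeta z\|^2$, and
\be\label{lap}
2\langle\Delta z,\zeta^2z\rangle
=-2\|\zeta\nabla z\|^2-4\int_{\R^n}\zeta z\,\nabla\zeta\cdot\nabla z\,dx
\le2\int_{\R^n}|\nabla\zeta|^2z^2dx .
\ee
The next lemma says that, far from the origin, a solution is almost independent
of $\nu$ and of the initial data in other regions.

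\begin{lem}\label{local}
Given $s<t$ and $N,\rho>0$, there are $C>0$ and a function $\omega(R)$, tending
to $0$ as $R\to\infty$, with the following property. Suppose that
$0\le\zeta\le1$, that $\zeta=0$ for $|x|\le R$, and that $|\nabla\zeta|\le1/R$.
If $\nu^1,\nu^2$ are $N$-bounded and $|\xi_1|_2,|\xi_2|_2\le\rho$, then
$v_i=v^{\nu^i}(\cdot,s,\xi_i)$ satisfy
$$
\sup_{s\le r\le t}|\zeta(v_1(r)-v_2(r))|_2\le C|\zeta(\xi_1-\xi_2)|_2+\omega(R).
$$
\end{lem}

\begin{proof}
Let $z=v_1-v_2$. By \eqref{mono} and \eqref{lap},
$$
\frac{d}{dr}|\zeta z|_2^2\le C|\zeta z|_2^2+\frac{2}{R^2}|z|_2^2
+CN^2\int_{|x|\ge R}\chi_0(r,x)\,dx .
$$
By \eqref{fin3}, $|z|_2$ is bounded in terms of $s,t,N,\rho$. Since $\chi_0$ is
integrable on $(s,t)\times\R^n$, Gronwall's lemma completes the proof.
\end{proof}

We now turn to long time estimates. Put
$$
c_0=\|\phi_1\|_{L^\infty}+\|\phi_7\|_{L^\infty},\qquad
c_1=\|\kappa\|\|\beta\|_{l^2},\qquad c_2=\|\kappa\|_{L^\infty}\|\gamma\|_{l^2},
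$$
and define
\be\label{lamq}
\lambda_q=
\begin{cases}
\lambda,&p>2,\\[2pt]
\lambda+\alpha_1-c_0-\max\Big\{\|\psi_1\|_{L^1}+\|\psi_g\|+\frac{(c_1+c_2)^2}{2},\
\frac{(q-1)c_2^2}{2}\Big\},&p=2.
\end{cases}
\ee
The function $q\mapsto\lambda_q$ is continuous and nonincreasing. In the rest of
this section the constants do not depend on $s$ or $t$. They depend on
$f,g,\sigma_k$ only through the constants and majorants in (H1)-(H4).

\begin{lem}\label{frozendiss}
If $q\ge2$ and $0<a<2\lambda_q$, then for all $s\le t$,
$$
|v^\nu(t,s,\xi)|_q^2\le e^{-a(t-s)}|\xi|_q^2
+C\int_s^te^{-a(t-r)}\big(h(r)+|\nu(r)|_2^2\big)dr .
$$
\end{lem}

\begin{proof}
Let $p>2$. For $\chi\ge0$, Young's inequality gives
\be\label{young}
\chi u^2-2\alpha_1|u|^p\le C\chi^{p/(p-2)} .
\ee
For $\chi=\chi_1(r,\cdot)$ the right-hand side is bounded in $L^1(\R^n)$,
uniformly in $r$. Thus \eqref{growth} with $\eps=2\lambda-a$ shows that Lemma
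\ref{scalar} applies with $c=C(h+|\nu|_2^2)$.

For $p=2$, the hypotheses give directly
\be\label{ptwo}
\begin{split}
2(b,v)+(q-1)\|G\|^2\le{}&2(c_0-\alpha_1)\|v\|^2+2\|\psi_1\|_{L^1}|\nu|_2^2
+2\big(\|\phi_g\|+\|\psi_g\||\nu|_2\big)\|v\|+C\\
&+(q-1)\big(\|\theta\|+c_1+c_1|\nu|_2+c_2\|v\|\big)^2 .
\end{split}
\ee
Since $a<2(\lambda+\alpha_1-c_0)-(q-1)c_2^2$, Young's inequality bounds the
right-hand side by $(2\lambda-a)\|v\|^2+C(h+|\nu|_2^2)$, and Lemma \ref{scalar}
applies again.
\end{proof}

The constant in front of $|\nu|_2^2$ in Lemma \ref{frozendiss} is not small, so
that estimate does not close when $\nu$ is the law curve. The following lemma
overcomes this.

\begin{lem}\label{second}
If $0<a<2\lambda_2$, then for all $s\le t$ and $\mu\in\cP_2$,
$$
|\Phi(t-s,s)\mu|_2^2\le Ce^{-a(t-s)}|\mu|_2^2+C\int_s^te^{-a(t-r)}h(r)\,dr .
$$
\end{lem}

\begin{proof}
Let $u$ solve \eqref{eq} with $\cL_{u(s)}=\mu$, and let $m=\E\|u\|^2$.

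Suppose that $p>2$. Take $q=2$ and $\eps=(2\lambda-a)/3$ in \eqref{growth}, and
let
$$
\zeta(x)=\min\{1,e^{c(|x|-R)}\},\qquad c=\sqrt{\eps/2}.
$$
Then $e^{-cR}\le\zeta\le1$ and $2|\nabla\zeta|^2\le\eps\zeta^2$. As $R\to\infty$,
$\zeta\to0$ pointwise, so we can fix $R$ with $\int\zeta^2\chi_2\,dx\le\eps$.
By \eqref{growth} and \eqref{lap}, the function $y=\E\|\zeta u\|^2$ satisfies
$$
y'\le(2\eps-2\lambda)y+\eps m
+\E\int_{\R^n}\zeta^2\big(\chi_1u^2-2\alpha_1|u|^p\big)dx+Ch .
$$
Since $\zeta=1$ for $|x|\ge R$, we have
$m\le y+e^{2cR}\,\E\int_{|x|<R}\zeta^2u^2dx$. Therefore
$$
y'\le-ay+\E\int_{\R^n}\zeta^2\big(\chi u^2-2\alpha_1|u|^p\big)dx+Ch,\qquad
\chi=\chi_1+\eps e^{2cR}\one_{|x|<R}.
$$
The function $\chi$ belongs to $L^\infty(\R,L^1\cap L^\infty)$, so \eqref{young}
yields $y'\le-ay+Ch$. The assertion follows because $e^{-2cR}m\le y\le m$.

For $p=2$, take expectations in \eqref{ptwo} with $q=2$ and $|\nu|_2^2=m$. Using
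$\E\|u\|\le\sqrt m$ and Minkowski's inequality, we get
\begin{align*}
m'\le{}&-2\big(\lambda+\alpha_1-c_0-\|\psi_1\|_{L^1}-\|\psi_g\|\big)m
+2\|\phi_g\|\sqrt m+C\\
&+\big(\|\theta\|+c_1+(c_1+c_2)\sqrt m\big)^2 .
\end{align*}
By \eqref{lamq} and Young's inequality, $m'\le-am+Ch$.
\end{proof}

\begin{cor}\label{diss}
Let $q\ge2$ and $0<a<2\lambda_q$. The law curve $\nu(r)=\Phi(r-s,s)\mu$
satisfies, for $t\ge s$,
\begin{align}
\int_s^te^{-a(t-r)}|\nu(r)|_2^2\,dr
&\le Ce^{-a(t-s)}|\mu|_2^2+C\int_s^te^{-a(t-r)}h(r)\,dr,\label{diss1}\\
|\Phi(t-s,s)\mu|_q^2&\le Ce^{-a(t-s)}|\mu|_q^2+C\int_s^te^{-a(t-r)}h(r)\,dr.
\label{diss2}
\end{align}
\end{cor}

\begin{proof}
Apply Lemma \ref{second} with a rate $a'\in(a,2\lambda_2)$ and integrate; this
gives \eqref{diss1}. Inserting \eqref{diss1} into Lemma \ref{frozendiss} gives
\eqref{diss2}.
\end{proof}

\section{Existence of pullback measure attractors}

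Fix $q\ge2$. Up to and including Theorem \ref{criterion}, no condition is
imposed on $\lambda$. For $s\le t$ define
$$
\Lambda(s,t)=\inf_{\rho>0}\frac{|\Phi(t-s,s)B_q(\rho)|_q}{\rho},
$$
which is finite by Lemma \ref{finite}. We first transfer this bound from
\eqref{eq} to all decoupled equations.

\begin{lem}\label{affine}
Let $\Lambda'>\Lambda(s,t)$ and $N>0$. There is $C>0$ such that, for all
$N$-bounded $\nu$,
\be\label{aff1}
|Q^\nu_{s,t}\delta_z|_q\le\Lambda'\|z\|+C\qquad(z\in H).
\ee
Consequently, $|Q^\nu_{s,t}\mu|_{q'}\le\Lambda'|\mu|_{q'}+C$ for $2\le q'\le q$
and $\mu\in\cP_{q'}$.
\end{lem}

\begin{proof}
Choose $\rho$ with $|\Phi(t-s,s)B_q(\rho)|_q\le\Lambda'\rho$. For
$\|z\|\le\rho$, \eqref{aff1} follows from \eqref{fin1}. For $\|z\|>\rho$, let
$$
\eps=(\rho/\|z\|)^q,\qquad\mu=(1-\eps)\delta_0+\eps\delta_z\in B_q(\rho).
$$
The law curve $\hat\nu$ starting at $\mu$ is $\hat N$-bounded, with $\hat N$
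independent of $z$. By \eqref{kernel},
$$
\Lambda'\rho\ge|Q^{\hat\nu}_{s,t}\mu|_q
\ge\eps^{1/q}|Q^{\hat\nu}_{s,t}\delta_z|_q,
$$
so $|Q^{\hat\nu}_{s,t}\delta_z|_q\le\Lambda'\|z\|$. By \eqref{fin3}, replacing
$\hat\nu$ by $\nu$ changes the left-hand side by at most $C(N+\hat N)$. This
proves \eqref{aff1}. The last assertion follows from \eqref{kernel} and
Minkowski's inequality.
\end{proof}

For a bounded set $S\subseteq\cP_q$, define the moment defect and the spatial
defect by
\begin{align*}
\fm(S)&=\lim_{K\to\infty}\sup_{\mu\in S}
\Big(\int_{\|z\|>K}\|z\|^q\mu(dz)\Big)^{1/q},\\
\fs(S)&=\lim_{R\to\infty}\sup_{\mu\in S}
\Big(\int_H\|\one_{|x|>R}\,z\|^2\mu(dz)\Big)^{1/2},
\end{align*}
and let $\fd(S)=\max\{\fm(S),\fs(S)\}$. Then $\fd(S)\le|S|_q$, finite sets have
$\fd=0$, and $\fd(S\cup S')=\max\{\fd(S),\fd(S')\}$.

\begin{lem}\label{defect}
For all $s\le t$, $N>0$ and bounded $S\subseteq\cP_q$,
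$$
\fd(\cQ^N_{s,t}S)\le\Lambda(s,t)\,\fd(S).
$$
\end{lem}

\begin{proof}
Fix $\Lambda'>\Lambda(s,t)$, and let $C_*$ be the constant of Lemma
\ref{affine}. It suffices to prove the inequality with $\Lambda'$, for each of
the two defects.

{\it The moment defect.} Let $\mu\in S$, let $\nu$ be $N$-bounded, and let
$K,K'>0$. Split the integral in \eqref{kernel} at $\|z\|=K$. By \eqref{aff1} and
Chebyshev's inequality,
$$
\int_{\|z\|>K'}\|z\|^q\,dQ^\nu_{s,t}\mu
\le\Big(\Lambda'+\frac{C_*}{K}\Big)^q\int_{\|z\|>K}\|z\|^q\,d\mu
+\frac1{K'^q}\sup_{\|z\|\le K}|Q^\nu_{s,t}\delta_z|_{2q}^{2q}.
$$
By \eqref{fin1} with exponent $2q$, the last supremum is bounded uniformly in
$\nu$. Take the supremum over $\mu$ and $\nu$, let $K'\to\infty$, and then let
$K\to\infty$. We obtain $\fm(\cQ^N_{s,t}S)\le\Lambda'\fm(S)$.

{\it The spatial defect.} Write $\fs_0=\fs(S)$ and $\fs_1=\fs(\cQ^N_{s,t}S)$.
Fix $L\in\N$ and $\delta>0$, and let $\omega$ be given by Lemma \ref{local} with
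$\rho=\sqrt L\,|S|_2+1$. Choose $R_1$ so large that $\omega(R)\le\delta$ for
$R\ge R_1$ and
$$
|\one_{|x|\ge R_1}\xi|_2\le\fs_0+\delta\qquad\text{whenever }\cL_\xi\in S .
$$
Suppose that $R_j$ has been chosen. By the definition of $\fs_1$, there are an
$\cF_s$-measurable $\xi_j$ with law in $S$ and an $N$-bounded $\nu^j$ such that
$v_j=v^{\nu^j}(t,s,\xi_j)$ satisfies $|\one_{|x|>2R_j}v_j|_2>\fs_1-\delta$.
Choose $R_j'>2R_j$ with
$$
|\one_{2R_j<|x|<R_j'}\,v_j|_2>\fs_1-\delta,
$$
and put $R_{j+1}=3R_j'$. The annuli $A_j=\{R_j\le|x|\le2R_j'\}$, $1\le j\le L$,
are disjoint. Let
$$
\Xi=\sum_{j=1}^L\one_{A_j}\xi_j,\qquad\bar v=v^0(t,s,\Xi).
$$
Then $|\Xi|_2\le\rho$ and $|\Xi|_2\le\sqrt L(\fs_0+\delta)$.

Take $0\le\zeta_j\le1$ supported in $A_j$, equal to one for
$2R_j\le|x|\le R_j'$, and with $|\nabla\zeta_j|\le1/R_j$. Since
$\zeta_j(\Xi-\xi_j)=0$, Lemma \ref{local} gives
$|\zeta_j(\bar v-v_j)|_2\le\delta$. Hence
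$|\one_{A_j}\bar v|_2\ge\fs_1-2\delta$ for every $j$. Summing the squares and
using Lemma \ref{affine} with $q'=2$, we find
$$
\sqrt L\,(\fs_1-2\delta)\le|\bar v|_2\le\Lambda'\sqrt L\,(\fs_0+\delta)+C_* .
$$
The constant $C_*$ does not depend on $\delta$ or $L$. Letting $\delta\to0$ and
then $L\to\infty$ gives $\fs_1\le\Lambda'\fs_0$.
\end{proof}

\begin{lem}\label{compact}
If $S\subseteq\cP_q$ is bounded, $\fd(S)=0$ and $s<t$, then $\cQ^N_{s,t}S$ is
relatively compact in $(\cP_q,\W_q)$.
\end{lem}

\begin{proof}
By Lemma \ref{defect}, $\fm(\cQ^N_{s,t}S)=0$. It remains to prove tightness.

{\it Step 1.} The set $\tilde S=\bigcup_{s\le r\le t}\cQ^N_{s,r}S$ has
$\fs(\tilde S)=0$. Indeed, let $\zeta_R=\min\{1,(|x|/R-1)_+\}$ and
$\bar v=v^0(\cdot,s,0)$. For $\cL_\xi\in S$ and $N$-bounded $\nu$, Lemma
\ref{local} gives
$$
|\zeta_Rv^\nu(r,s,\xi)|_2\le|\zeta_R\bar v(r)|_2+C|\zeta_R\xi|_2+\omega(R).
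$$
The right-hand side tends to zero uniformly as $R\to\infty$, because
$\bar v\in C([s,t],L^2(\Omega,H))$ and $\fs(S)=0$.

It follows that, for each $M$, the set
$\tilde S_M=\{\mu\in\tilde S:\int\|z\|_{H^1}^2d\mu\le M\}$ is tight. To see
this, let $\eps>0$ and choose $R_k$ with
$\int\|\one_{|x|>R_k}z\|^2d\mu\le\eps4^{-k}$ for all $\mu\in\tilde S$. The set
$$
\{z:\|z\|_{H^1}^2\le M/\eps,\ \|\one_{|x|>R_k}z\|^2\le2^{-k}
\text{ for all }k\ge1\}
$$
is compact in $H$ by Rellich's theorem. By Chebyshev's inequality, it has measure
at least $1-2\eps$ for every $\mu\in\tilde S_M$.

{\it Step 2.} The map $(r,z)\mapsto Q^0_{r,t}\delta_z$ is continuous from
$[s,t]\times H$ to $(\cP_2,\W_2)$. By \eqref{fin3} it is Lipschitz in $z$,
uniformly in $r$. So we need only check continuity in $r$ for
$z\in C_c^\infty(\R^n)$. For such $z$,
$$
\|\Delta z-\lambda z+b(r,\cdot,z,\delta_0)\|^2+\|G(r,\cdot,z,\delta_0)\|^2
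\le C_zh(r).
$$
Let $s\le r_1\le r_2\le t$. It\^o's formula for $\|v^0(\cdot,r_1,z)-z\|^2$,
\eqref{mono} with $q=3$, and Gronwall's lemma give
$|v^0(r_2,r_1,z)-z|_2^2\le C_z\int_{r_1}^{r_2}h$. Applying \eqref{fin3} on
$[r_2,t]$, we get
$$
\W_2^2(Q^0_{r_1,t}\delta_z,Q^0_{r_2,t}\delta_z)\le C_z\int_{r_1}^{r_2}h\,dr .
$$

Therefore $\{Q^0_{r,t}\delta_z\}$ is tight when $r\in[s,t]$ and $z$ ranges over
a compact set. By \eqref{kernel} and Step 1, the set
$S_M^*=\{Q^0_{r,t}\mu:r\in[s,t],\ \mu\in\tilde S_M\}$ is tight for each $M$.

{\it Step 3.} Let $0<\delta<t-s$, let $\mu\in S$, and let $\nu$ be $N$-bounded.
By \eqref{fin2}, there is $r\in(t-\delta,t)$ such that $\mu'=Q^\nu_{s,r}\mu$
belongs to $\tilde S_{C/\delta}$, with $C$ independent of $\mu,\nu,\delta$. By
\eqref{fin3},
$$
\W_2(Q^\nu_{s,t}\mu,Q^0_{r,t}\mu')\le CN\sqrt\delta .
$$
So $\cQ^N_{s,t}S$ lies within distance $CN\sqrt\delta$ of the totally bounded
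set $S^*_{C/\delta}$. As $\delta$ is arbitrary, $\cQ^N_{s,t}S$ is totally
bounded for $d$, and hence tight.
\end{proof}

We can now characterize the existence of the attractor.

\begin{thm}\label{criterion}
Suppose that {\rm(H1)-(H4)} hold, and let $\lambda\in\R$, $q\ge2$ and $\eta>0$.
Then $\Phi$ has a $\cD_{q,\eta}$-pullback measure attractor in $(\cP_q,\W_q)$ if
and only if it has a $\cD_{q,\eta}$-pullback absorbing set $K\in\cD_{q,\eta}$.
\end{thm}

\begin{proof}
If $\cA$ is an attractor, then $K(\tau)=B_q(1+|\cA(\tau)|_q)$ is absorbing and
belongs to $\cD_{q,\eta}$.

Conversely, let $K\in\cD_{q,\eta}$ be absorbing, and put
$\rho(\tau)=1+|K(\tau)|_q$. The family $B_q(\rho(\cdot))$ is a closed absorbing
set in $\cD_{q,\eta}$. For every $L>0$, the family $B_q(L\rho(\cdot))$ also
belongs to $\cD_{q,\eta}$, so it is absorbed. For fixed $t$ and all sufficiently
negative $s$, this gives $\Lambda(s,t)\le\rho(t)/(L\rho(s))$. Therefore
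\be\label{key}
\lim_{s\to-\infty}\Lambda(s,t)\rho(s)=0\qquad\text{for every }t\in\R .
\ee

Let $\tau\in\R$, $D\in\cD_{q,\eta}$, $t_j\to\infty$ and $\mu_j\in D(\tau-t_j)$.
For $s\le\tau$, let $S(s)$ be the set of the measures
$\Phi(s-\tau+t_j,\tau-t_j)\mu_j$, where finitely many $j$ are omitted so that
$S(s)\subseteq B_q(\rho(s))$. If $s<t\le\tau$, then by Lemma \ref{finite} there
is $N$ such that all but finitely many elements of $S(t)$ lie in
$\cQ^N_{s,t}S(s)$. Lemma \ref{defect} gives
$\fd(S(t))\le\Lambda(s,t)\rho(s)$, and so $\fd(S(t))=0$ by \eqref{key}.

In particular, $\fd(S(\tau-1))=0$. By Lemma \ref{compact}, $S(\tau)$ is
relatively compact. Thus $\Phi$ is asymptotically compact, and Proposition
\ref{abstract} applies.
\end{proof}

Combining this criterion with Section 4 gives the following existence theorem.
Recall that $\lambda_q=\lambda$ for all $q$ when $p>2$.

\begin{thm}\label{exist}
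Suppose that {\rm(H1)-(H4)} hold, that $q\ge2$ and $0<\eta<2\lambda_q$, and that
\be\label{force}
\int_{-\infty}^0e^{\eta r}\big(\|\phi_g(r)\|^2+\|\theta(r)\|^2\big)dr<\infty .
\ee
Then $\Phi$ has a unique $\cD_{q,\eta}$-pullback measure attractor $\cA$ in
$(\cP_q,\W_q)$. It coincides with the $\cD_{2,\eta}$-pullback measure attractor
in $(\cP_2,\W_2)$, and
\be\label{radius}
|\cA(\tau)|_q^2\le C\int_{-\infty}^\tau e^{\eta(r-\tau)}h(r)\,dr .
\ee
If $f,g,\theta$ and all $\sigma_k$ are $T$-periodic in time, then so is $\cA$.
\end{thm}

\begin{proof}
Let $I(\tau)$ be the integral in \eqref{radius}. By \eqref{force}, it is finite
and $e^{\eta\tau}I(\tau)\to0$ as $\tau\to-\infty$. By \eqref{diss2} with
$a=\eta$, the balls $B_q\big((1+CI(\tau))^{1/2}\big)$ form an absorbing set in
$\cD_{q,\eta}$. Theorem \ref{criterion} gives an attractor $\cA_q$. Since
$\lambda_2\ge\lambda_q$, it also gives $\cA_2$. The family $\cA_q$ is invariant
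and lies in $\cD_{2,\eta}$, so $\cA_q\subseteq\cA_2$.

Now let $\mu\in\cA_2(\tau)$. For $s<\tau$ choose $\mu_s\in\cA_2(s)$ with
$\Phi(\tau-s,s)\mu_s=\mu$, and let $\nu$ be the law curve starting at $\mu_s$.
Lemma \ref{frozendiss} and \eqref{diss1} give
$$
|Q^\nu_{s,\tau}\delta_z|_q^2\le J_s(z)+CI(\tau),\qquad
J_s(z)=e^{-\eta(\tau-s)}\big(\|z\|^2+C|\mu_s|_2^2\big).
$$
Since $\cA_2\in\cD_{2,\eta}$, we have $\int J_s\,d\mu_s\to0$ as $s\to-\infty$.
By \eqref{kernel}, for every $K>0$,
$$
\int\min\{\|z\|^q,K\}\,d\mu
\le\limsup_{s\to-\infty}\int\min\{(J_s+CI(\tau))^{q/2},K\}\,d\mu_s
\le(CI(\tau))^{q/2}.
$$
Letting $K\to\infty$ proves \eqref{radius} for $\cA_2$. Thus $\cA_2$ is an
invariant family in $\cD_{q,\eta}$, and $\cA_2\subseteq\cA_q$. Periodicity was
noted in Section 2.
\end{proof}

\begin{rem}
The attractor theorem of \cite{SSLW} assumes
\be\label{old}
\lambda>12c_1^2+6c_2^2+\|\phi_1\|_{L^\infty}+\|\psi_1\|_{L^1}
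+\tfrac12\|\psi_g\|_{L^1\cap L^\infty}+\|\phi_7\|_{L^\infty(\R,L^1\cap L^\infty)},
\ee
where the norm of $L^1\cap L^\infty$ is the sum of the two norms. It uses the
collection $\cD_{4,\eta}$, with $3\eta$ less than twice the difference of the
two sides of \eqref{old}. Since
$\|\psi_g\|\le\frac12\|\psi_g\|_{L^1\cap L^\infty}$, this implies
$\eta<2\lambda_4$, both for $p>2$ and for $p=2$. So Theorem \ref{exist} contains
that result. It also shows that the attractor of \cite{SSLW} is compact and
attracting in $\W_4$, that it attracts every family in $\cD_{2,\eta}$ in $\W_2$,
and that the fourth order condition on $\phi_g$ and $\theta$ is unnecessary.
\end{rem}

For $p>2$, the range $0<\eta<2\lambda$ in Theorem \ref{exist} cannot be
enlarged.

\begin{thm}\label{sharp}
Let $p>2$ and $q\ge2$.

{\rm(i)} Suppose that {\rm(H1)-(H4)} hold. For all $s<\tau$ and every weakly
compact set $\mathcal K\subseteq\cP$,
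$$
\sup_{\mu\in B_q(e^{\lambda(\tau-s)})}
d\big(\Phi(\tau-s,s)\mu,\mathcal K\big)\ge\tfrac12 .
$$
Hence there is no $\cD_{q,\eta}$-pullback measure attractor if $\eta>2\lambda$.
If $\lambda\le0$, no weakly compact set pullback attracts the unit ball, even in
the metric $d$.

{\rm(ii)} For every $\lambda>0$ there is an autonomous equation satisfying
{\rm(H1)-(H4)}, with $g=0$ and $\theta=0$, that has no
$\cD_{q,2\lambda}$-pullback measure attractor.
\end{thm}

\begin{proof}
Fix $w\in C_c^\infty(\R^n)$ with $w\ge0$ and $\|w\|=1$, and let
$w_\ell(x)=\ell^{-n/2}w(x/\ell)$ for $\ell\ge1$. Then $\|w_\ell\|=1$. As
$\ell\to\infty$, $w_\ell\to0$ weakly in $H$, and $\|\Delta w_\ell\|$,
$\|w_\ell\|_{L^\infty}$ and $\|w_\ell\|_{L^p}$ tend to zero; the last fact uses
$p>2$. Let $u$ solve \eqref{eq} with $u(s)=\rho w_\ell$. Then
\be\label{test}
(u(t),w_\ell)=e^{-\lambda(t-s)}\rho+\int_s^te^{-\lambda(t-r)}(w_\ell,G\,dW)
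+E_\ell(t),
\ee
where
$$
E_\ell(t)=\int_s^te^{-\lambda(t-r)}\big((u,\Delta w_\ell)+(b,w_\ell)\big)dr .
$$
By (H1) and (H2),
$$
|b|\le\alpha_2|u|^{p-1}+(\alpha_2\phi_2+\phi_7)|u|+(\phi_3+\psi_g)|\cL_u|_2+\phi_g .
$$
The bounds of Lemma \ref{finite} do not depend on $\ell$. Hence H\"older's
inequality gives
\be\label{err}
\sup_{s\le t\le\tau}\E|E_\ell(t)|
\le C\Big(\|\Delta w_\ell\|+\|w_\ell\|_{L^p}+\|w_\ell\|_{L^\infty}
+\int_s^\tau(\phi_g,w_\ell)\,dr\Big)\longrightarrow0 .
\ee

(i) By (H4),
$$
|(G,w_\ell)|_{l^2}\le(|\theta|_{l^2},w_\ell)
+\|\beta\|_{l^2}(1+|\cL_u|_2)(|\kappa|,w_\ell)
+\|\gamma\|_{l^2}\|\kappa\|\|u\|\|w_\ell\|_{L^\infty},
$$
which tends to zero in $L^2(\Omega\times(s,\tau))$. Take
$\rho=e^{\lambda(\tau-s)}$. Then \eqref{test} and \eqref{err} show that
$(u(\tau),w_\ell)\to1$ in $L^1(\Omega)$. The function
$F_\ell(z)=\frac12\min\{1,|(z,w_\ell)|\}$ has norm at most one in $L_b$, and
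$\E F_\ell(u(\tau))\to\frac12$. On the other hand, $F_\ell\to0$ uniformly on
compact subsets of $H$. Since $\mathcal K$ is tight, $\int F_\ell\,d\mu\to0$
uniformly for $\mu\in\mathcal K$. This proves the inequality.

The family $s\mapsto B_q(e^{\lambda(\tau-s)})$ belongs to $\cD_{q,\eta}$ if
$\eta>2\lambda$. If $\lambda\le0$, its members lie in $B_q(1)$ for $s\le\tau$.
The other two assertions follow.

(ii) Take $f=|u|^{p-2}u$, $\sigma_1=|\mu|_2$, $\sigma_k=0$ for $k\ge2$, and
$\kappa=\sum_{j\ge1}2^{-j}w_{\ell_j}$, with $\ell_j\ge1$ to be chosen. Then
(H1)-(H4) hold and $\|\kappa\|\le1$. In this example the constants of Lemma
\ref{finite} depend on $\kappa$ only through this bound, so the constant in
\eqref{err} does not depend on the choice of the $\ell_j$. Put $T_j=12j4^j$ and
$\rho_j=e^{\lambda T_j}/j$. By \eqref{err}, we can choose $\ell_j$ so that the
solution with $u(0)=\rho_jw_{\ell_j}$ satisfies
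$$
\E|E_{\ell_j}(t)|\le\frac{e^{-\lambda t}\rho_j}{2\sqrt3}\qquad(0\le t\le T_j).
$$

Let $m(t)=\E\|u(t)\|^2$ and $y(t)=e^{2\lambda t}m(t)$. Since $m$ is
deterministic, the sum $Z(t)$ of the first two terms on the right of
\eqref{test} is Gaussian. As $(\kappa,w_{\ell_j})\ge2^{-j}$, we have
$$
\E Z(t)^2\ge e^{-2\lambda t}\Big(\rho_j^2+4^{-j}\int_0^ty\,dr\Big).
$$
A Gaussian variable satisfies $\E Z^4\le3(\E Z^2)^2$, and hence
$\E|Z|\ge(\E Z^2/3)^{1/2}$ by H\"older's inequality. Therefore
$\sqrt m\ge\E|Z|-\E|E_{\ell_j}|\ge(\E Z^2/12)^{1/2}$, which gives
$$
y(t)\ge\frac1{12}\Big(\rho_j^2+4^{-j}\int_0^ty\,dr\Big)\qquad(0\le t\le T_j).
$$
By Gronwall's lemma, $m(T_j)\ge e^j/(12j^2)\to\infty$. Let
$D(-T_j)=\{\delta_{\rho_jw_{\ell_j}}\}$, and let $D(s)=\{\delta_0\}$ at all other
times. Then $D\in\cD_{q,2\lambda}$, but $|\Phi(T_j,-T_j)D(-T_j)|_q\to\infty$. So
there is no attractor.
\end{proof}

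\section{Invariant measures and periodic measures}

In this section $f,g,\theta$ and all $\sigma_k$ are $T$-periodic in time. In the
autonomous case we take $T=1$ and write $\Phi(t)=\Phi(t,0)$. A measure $\mu$ is
$T$-periodic if $\Phi(T,0)\mu=\mu$. It is invariant if $\Phi(t)\mu=\mu$ for all
$t\ge0$. We call $\Phi$ \emph{dissipative in $\cP_q$} if there is $R>0$ such
that, for every $\rho>0$,
\be\label{dissdef}
\Phi(jT,0)B_q(\rho)\subseteq B_q(R)\qquad\text{for all large }j\in\N .
\ee
Since $\Phi(jT,0)=\Phi(jT,-jT)$, this holds whenever $\Phi$ has a
$\cD_{q,\eta}$-pullback measure attractor.

\begin{thm}\label{periodic}
Suppose that {\rm(H1)-(H4)} hold, and that $\Phi$ is dissipative in $\cP_q$ for
some $q\ge2$.

{\rm(i)} If the equation is $T$-periodic, it has a $T$-periodic measure in
$\cP_q$.

{\rm(ii)} If the equation is autonomous, it has an invariant measure in $\cP_q$.
\end{thm}

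\begin{proof}
(i) Let $P=\Phi(T,0)$. Choose $l\ge1$ with $P^jB_q(R+1)\subseteq B_q(R)$ for all
$j\ge l$. Then
\be\label{contr}
\Lambda(0,lT)\le R/(R+1)<1 .
\ee
Choose $N$ so that all law curves starting in $B_q(R+1)$ are $N$-bounded on
$[0,2lT]$. Write $\cQ_j=\cQ^N_{0,jT}$. By periodicity and concatenation of
curves, $\cQ_{i+j}S=\cQ_i\cQ_jS$. Define
$$
\cC_0=\bigcup_{j\ge0}\cQ_j\{\delta_0\},\qquad
\cC_1=\bigcup_{0\le j<l}\cQ_j\{\delta_0\}.
$$
Then $\cQ_j\cC_0\subseteq\cC_0$ for all $j$, and $\cC_0=\cC_1\cup\cQ_l\cC_0$.

We claim that $\cC_0$ is relatively compact in $\cP_q$. By Lemmas \ref{finite}
and \ref{defect}, $\cC_1$ is bounded and $\fd(\cC_1)=0$. By \eqref{contr} and
Lemma \ref{affine}, there is $\Lambda'<1$ such that
$|\cQ_lS|_q\le\Lambda'|S|_q+C$ for all bounded $S$. Iterating this inequality
from $\cC_1$ shows that $\cC_0$ is bounded. Lemma \ref{defect} now gives
$\fd(\cC_0)\le\Lambda(0,lT)\fd(\cC_0)$, so $\fd(\cC_0)=0$. The claim follows from
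Lemma \ref{compact}.

Let $\cC$ be the weak closure of the convex hull of $\cC_0$. Tightness and
uniform integrability of $\|z\|^q$ pass to convex combinations and to weak
limits. So $\cC$ is convex and $\W_q$-compact, and $d$ and $\W_q$ define the same
topology on it. If $\nu$ is $N$-bounded, the map $Q^\nu_{0,jT}$ is affine by
\eqref{kernel}, is continuous by \eqref{fin3}, and maps $\cC_0$ into itself.
Hence $\cQ_j\cC\subseteq\cC$ for all $j$.

We apply Proposition \ref{horn} in $L_b^*$ with
$$
S_0=\{\mu\in\cC:|\mu|_q\le R\},\qquad S_1=\{\mu\in\cC:|\mu|_q<R+1\},\qquad
S_2=\cC .
$$
These sets contain $\delta_0$. Since $\mu\mapsto|\mu|_q^q$ is affine and
continuous on $\cC$, they are convex, $S_0$ is compact, and $S_1$ is open in
$S_2$. The map $P$ is continuous on $\cC$ by Lemma \ref{finite}. If $\mu\in S_1$
and $j\le2l-1$, the choice of $N$ gives $P^j\mu\in\cQ_j\cC\subseteq S_2$. If in
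addition $j\ge l$, then $P^j\mu\in S_0$. Thus $P$ has a fixed point.

(ii) By Lemma \ref{finite}, $\bigcup_{0\le t\le1}\Phi(t)B_q(\rho)$ is bounded.
Hence \eqref{dissdef} holds with $jT$ replaced by any sufficiently large real
time. Part (i) therefore gives, for every $j\in\N$, a fixed point
$\mu_j\in\cP_q$ of $\Phi(2^{-j})$.

The set $S=\{\mu_j:j\in\N\}$ consists of fixed points of $\Phi(1)$, so
$S\subseteq B_q(R)$. With $l$ and $N$ as in (i) for $T=1$, we have
$S=\Phi(l)S\subseteq\cQ_lS$. By \eqref{contr} and Lemma \ref{defect},
$\fd(S)=0$. By Lemma \ref{compact}, a subsequence of $\mu_j$ converges in $\W_q$
to some $\mu$. If $t\ge0$ is dyadic, then $\Phi(t)\mu_j=\mu_j$ for large $j$, and
so $\Phi(t)\mu=\mu$. Since $t\mapsto\Phi(t)\mu$ is $\W_2$-continuous, $\mu$ is
invariant.
\end{proof}

\begin{cor}\label{allam}
Suppose that {\rm(H1)-(H4)} hold, and that either $p>2$ and $\lambda>0$, or
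$p=2$ and $\lambda_2>0$. Then a $T$-periodic equation has a $T$-periodic
measure, and an autonomous equation has an invariant measure. All such measures
in $\cP_2$ belong to $\cA(0)$. For $p>2$ they have finite moments of every order.
\end{cor}

\begin{proof}
We may replace $\phi_g$ by the periodic extension of its restriction to $[0,T)$.
Then \eqref{force} holds for every $\eta>0$, and Theorems \ref{exist} and
\ref{periodic} apply. A periodic orbit is a bounded invariant family, so it lies
in $\cA$. The moment bounds follow from \eqref{radius}.
\end{proof}

Uniqueness fails in this range, whatever additive noise is chosen.

\begin{prop}\label{many}
Let $p>2$, $\lambda>0$, $f=|u|^{p-2}u$ and $\kappa=0$, and let $\theta$ be any
time independent function satisfying {\rm(H3)}. There is a time independent $g$
satisfying {\rm(H2)} for which \eqref{eq} has uncountably many invariant
measures.
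\end{prop}

\begin{proof}
Fix $w\in C_c^\infty(\R^n)$ with $\|w\|=1$. For $a\in\R$, let $\pi_a\in\cP_2$ be
an invariant measure of the law independent equation with $g=aw$; it exists by
Corollary \ref{allam}. Testing that equation with $w$ and taking expectations
gives
$$
a=\int\big((z,\lambda w-\Delta w)+(|z|^{p-2}z,w)\big)\pi_a(dz),
$$
so the measures $\pi_a$ are distinct. Put $M(a)=\int(z,w)\pi_a(dz)$.

Let $u_a$ and $u_{a'}$ be solutions with laws $\pi_a$ and $\pi_{a'}$, driven by
the same noise. By monotonicity of $f$,
$$
\frac12\frac d{dt}|u_a-u_{a'}|_2^2+\lambda|u_a-u_{a'}|_2^2
\le(a-a')(M(a)-M(a')).
$$
We have $|u_a-u_{a'}|_2\ge\W_2(\pi_a,\pi_{a'})$ at all times, and the derivative
cannot stay below a negative constant forever. Hence
$$
\lambda\W_2^2(\pi_a,\pi_{a'})\le(a-a')(M(a)-M(a'))
\le|a-a'|\,\W_2(\pi_a,\pi_{a'}).
$$
So $M$ is strictly increasing and Lipschitz, and $M'>0$ on a set of positive
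measure. That set is covered by the sets
$$
E_k=\{a:|M(a')-M(a)|\ge|a'-a|/k\text{ whenever }|a'-a|\le1/k\},\qquad k\in\N .
$$
Thus some $E_k$ contains an uncountable set $E$ of diameter at most $1/k$. The
inverse of $M$ is $k$-Lipschitz on $M(E)$, and it extends from $M(E)$ to a
Lipschitz function $\Gamma$ on $\R$. The function
$$
g(x,\mu)=w(x)\,\Gamma\Big(\int_H(z,w)\,\mu(dz)\Big)
$$
satisfies (H2), and $g(\cdot,\pi_a)=aw$ for $a\in E$. So every $\pi_a$ with
$a\in E$ is invariant for \eqref{eq}.
\end{proof}

The last example shows that a condition beyond $\lambda>0$ is needed when $p=2$.

\begin{prop}\label{linear}
Let $\lambda,\alpha_1,\delta>0$. There is an autonomous equation satisfying
{\rm(H1)-(H4)} with $p=2$ and $\lambda_2=-\delta$ that has no invariant measure,
no periodic measure and no pullback measure attractor.
\end{prop}

\begin{proof}
Let $a=\lambda+\alpha_1+\delta$. Take $f=\alpha_1u$, $\kappa=0$ and
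$g=a\chi(x)u$, where $\chi\in C_c^\infty(\R^n)$, $0\le\chi\le1$,
$|\nabla\chi|\le1$, and $\chi=1$ on a large ball. The hypotheses on $f$ and $g$
hold with $\phi_7=a\one_{\operatorname{supp}\chi}$ and
$\phi_1=\psi_1=\psi_g=0$, so $\lambda_2=-\delta$.

The operator $\Delta-\lambda-\alpha_1+a\chi$ has essential spectrum
$(-\infty,-\lambda-\alpha_1]$. If the ball is large enough, its quadratic form
takes a positive value. It then has an eigenvalue $c>0$, with a normalized
eigenfunction $w\in H^2(\R^n)$. Take $\theta_1=w$ and $\theta_k=0$ for $k\ge2$.
Then $X=(u,w)$ solves $dX=cX\,dt+dW_1$. For every initial law and every $K$, we
have $\mathbb P(|X(t)|\le K)\to0$ as $t\to\infty$. All three assertions follow.
\end{proof}

\section{Upper semicontinuity of pullback measure attractors}

For $\eps\in[0,1)$, let $f^\eps,g^\eps,\sigma_k^\eps$ satisfy (H1)-(H4) with
constants and majorants independent of $\eps$, and let $\Phi^\eps$ be the
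corresponding system. As in \cite{SSLW}, we assume
\be\label{pert}
\begin{split}
|f^\eps-f^0|+|g^\eps-g^0|&\le\eps\phi_9(t,x)(|u|+|\mu|_2),\\
|\sigma_k^\eps-\sigma_k^0|&\le\eps\phi_{10}(t)\widetilde L_k(|u|+|\mu|_2),
\end{split}
\ee
where $\phi_9\in L^1_{loc}(\R,L^1\cap L^\infty)$, $\phi_{10}\in L^2_{loc}(\R)$
and $\widetilde L\in l^2$. The limit equation may depend on the law. The next
lemma is essentially \cite[Lemma 7.1]{SSLW}.

\begin{lem}\label{conv}
If \eqref{pert} holds, then for $s\le t$ and $\rho>0$,
$$
\sup_{\mu\in B_2(\rho)}\W_2\big(\Phi^\eps(t-s,s)\mu,\Phi^0(t-s,s)\mu\big)
\le C(s,t,\rho)\,\eps .
$$
\end{lem}

\begin{proof}
Let $u^\eps$ and $u^0$ have the same initial datum, and let $z=u^\eps-u^0$. In
It\^o's formula for $\|z\|^2$, add and subtract the $\eps$-coefficients evaluated
at $(u^0,\cL_{u^0})$. Use \eqref{mono} with $q=3$ for one difference and
\eqref{pert} for the other. With
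$\bar\phi=\|\phi_9\|_{L^\infty(\R^n)}+\|\phi_9\|\in L^1_{loc}(\R)$, this gives
$$
\frac d{dr}|z|_2^2\le(C+\bar\phi)|z|_2^2
+C\eps^2(\bar\phi+\phi_{10}^2)|u^0|_2^2 .
$$
Now apply Lemma \ref{finite} and Gronwall's lemma.
\end{proof}

\begin{thm}\label{usc}
Suppose that \eqref{force} and \eqref{pert} hold, with $q\ge2$ and
$0<\eta<2\lambda_q$. Then the attractors $\cA^\eps$ of $\Phi^\eps$ satisfy
$$
\lim_{\eps\to0}\dist_q(\cA^\eps(\tau),\cA^0(\tau))=0\qquad(\tau\in\R).
$$
Suppose in addition that all the equations are $T$-periodic (autonomous). If
$\eps_j\to0$ and $\mu_j\in\cP_2$ is a $T$-periodic (invariant) measure of
$\Phi^{\eps_j}$, then a subsequence of $\mu_j$ converges in $\W_q$ to a
$T$-periodic (invariant) measure of $\Phi^0$.
\end{thm}

\begin{proof}
Choose $q'>q$ with $\eta<2\lambda_{q'}$. By \eqref{radius}, there is a family of
balls $K\in\cD_{q',\eta}$ with $\cA^\eps\subseteq K$ for all $\eps$. By
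invariance and Lemma \ref{conv}, for every $t>0$,
$$
\limsup_{\eps\to0}\dist_2(\cA^\eps(\tau),\cA^0(\tau))
\le\dist_2\big(\Phi^0(t,\tau-t)K(\tau-t),\cA^0(\tau)\big).
$$
The right-hand side tends to zero as $t\to\infty$. Let
$1/q=\vartheta/2+(1-\vartheta)/q'$, so that $\vartheta\in(0,1]$. H\"older's
inequality, applied to a $\W_2$-optimal coupling, gives
$$
\W_q(\mu,\mu')\le\W_2(\mu,\mu')^\vartheta(|\mu|_{q'}+|\mu'|_{q'})^{1-\vartheta}.
$$
This proves the first assertion.

For the second, note that $\mu_j\in\cA^{\eps_j}(0)$ and that $\cA^0(0)$ is
compact. So a subsequence converges in $\W_q$ to some $\mu$. Lemmas \ref{finite}
and \ref{conv} allow us to pass to the limit in $\Phi^{\eps_j}(t,0)\mu_j=\mu_j$,
for $t=T$ in the periodic case and for all $t\ge0$ in the autonomous case.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AD} N. U. Ahmed and X. Ding, A semilinear McKean-Vlasov stochastic
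evolution equation in Hilbert space, {\it Stochastic Process. Appl.} 60 (1995),
65--85.

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, {\it Gradient Flows in
Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser,
Basel, 2008.

\bibitem{BV} A. V. Babin and M. I. Vishik, Attractors of partial differential
evolution equations in an unbounded domain, {\it Proc. Roy. Soc. Edinburgh Sect.
A} 116 (1990), 221--243.

\bibitem{BSY} J. Bao, M. Scheutzow and C. Yuan, Existence of invariant
probability measures for functional McKean-Vlasov SDEs, {\it Electron. J.
Probab.} 27 (2022), 1--14.

\bibitem{CLR} T. Caraballo, G. \L ukaszewicz and J. Real, Pullback attractors for
asymptotically compact non-autonomous dynamical systems, {\it Nonlinear Anal.} 64
(2006), 484--498.

\bibitem{CCL} H. Chen, M. Cheng and Z. Liu, Averaging principle and pullback
attractor convergence for McKean-Vlasov stochastic reaction-diffusion equations,
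arXiv:2608.09319.

\bibitem{CSW} Z. Chen, X. Sun and B. Wang, Existence and vanishing noise limit of
measure attractors for McKean-Vlasov $p$-Laplacian lattice systems with delay
driven by L\'evy noise, arXiv:2607.11773.

\bibitem{CW} Z. Chen and B. Wang, Well-posedness and large deviations of
fractional McKean-Vlasov stochastic reaction-diffusion equations on unbounded
domains, arXiv:2406.10694.

\bibitem{ChCL} M. Cheng, X. Cheng and Z. Liu, Random attractors for McKean-Vlasov
SDEs, arXiv:2511.16190.

\bibitem{Dawson} D. A. Dawson, Critical dynamics and fluctuations for a
mean-field model of cooperative behavior, {\it J. Stat. Phys.} 31 (1983), 29--85.

\bibitem{FQZ} C. Feng, B. Qu and H. Zhao, Entrance measures and dynamics for
time-inhomogeneous McKean-Vlasov stochastic differential equations,
arXiv:2604.19187.

\bibitem{Hale} J. K. Hale, {\it Asymptotic Behavior of Dissipative Systems},
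Amer. Math. Soc., Providence, 1988.

\bibitem{Horn} W. A. Horn, Some fixed point theorems for compact maps and flows
in Banach spaces, {\it Trans. Amer. Math. Soc.} 149 (1970), 391--404.

\bibitem{HLZ} R. Hu, D. Li and T. Zeng, Pullback measure attractors for
non-autonomous stochastic FitzHugh-Nagumo system with distribution dependence on
unbounded domains, arXiv:2501.03622.

\bibitem{HWX} S. Hua, T. Wang and L. Xie, Long-time behavior of McKean-Vlasov
stochastic systems with singular coefficients, arXiv:2609.27267.

\bibitem{JLY} X. Jiang, Y. Li and X. Yang, Existence of periodic solutions in
distribution for stochastic Newtonian systems, {\it J. Stat. Phys.} 181 (2020),
329--363.

\bibitem{LW} D. Li and B. Wang, Pullback measure attractors for non-autonomous
stochastic reaction-diffusion equations on thin domains, {\it J. Differential
Equations} 397 (2024), 232--261.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the
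calculus of variations. The locally compact case, part 1, {\it Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145.

\bibitem{LL} G. Liu and Y. Li, State-law dynamics of McKean-Vlasov stochastic
reaction-diffusion equations on $\R^n$: pullback random attractors and zero-noise
stability, arXiv:2609.02193.

\bibitem{McKean} H. P. McKean, A class of Markov processes associated with
nonlinear parabolic equations, {\it Proc. Nat. Acad. Sci. U.S.A.} 56 (1966),
1907--1911.

\bibitem{Schmalfuss} B. Schmalfu\ss, Long-time behaviour of the stochastic
Navier-Stokes equation, {\it Math. Nachr.} 152 (1991), 7--20.

\bibitem{SSL} L. Shi, J. Shen and K. Lu, Pullback measure attractors and limiting
behaviors of McKean-Vlasov stochastic delay lattice systems, arXiv:2412.15528.

\bibitem{SSLW} L. Shi, J. Shen, K. Lu and B. Wang, Invariant measures, periodic
measures and pullback measure attractors of McKean-Vlasov stochastic
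reaction-diffusion equations on unbounded domains, arXiv:2409.17548.

\bibitem{SW} W. Sun and E. Wong, Existence of periodic and stationary solutions
to distribution-dependent SDEs, arXiv:2501.09176.

\bibitem{Sznitman} A.-S. Sznitman, Topics in propagation of chaos, in {\it
Lecture Notes in Math.} 1464, Springer, Berlin, 1991, 165--251.

\bibitem{Wang99} B. Wang, Attractors for reaction-diffusion equations in
unbounded domains, {\it Physica D} 128 (1999), 41--52.

\bibitem{Wang12} B. Wang, Sufficient and necessary criteria for existence of
pullback attractors for non-compact random dynamical systems, {\it J.
Differential Equations} 253 (2012), 1544--1583.

\bibitem{ZLL} T. Zeng, R. Li and D. Li, Uniform measure attractors of
McKean-Vlasov stochastic reaction-diffusion equations on unbounded thin domain,
arXiv:2412.19428.

\bibitem{Zhang} S.-Q. Zhang, Existence and non-uniqueness of stationary
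distributions for distribution dependent SDEs, {\it Electron. J. Probab.} 28
(2023).

\end{thebibliography}

\end{document}
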